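\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\title{Asymptotically uniform generation of random maps\\ with fixed vertex and face degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fix $p,q,r$ with $1/p+1/q+1/r<1$. We show how to generate, in polynomial time, three permutations of $n$ points whose product is the identity and whose cycles all have lengths $p$, $q$ and $r$ respectively. The distribution of the output is within $o(1)$ of uniform in total variation distance. This yields asymptotically uniform torsion-free subgroups of index $n$ in any cocompact hyperbolic triangle group, and in particular asymptotically uniform $d$-regular triangulations for every fixed $d\ge7$. The only earlier methods known to us take time $n^{\Omega(n)}$.
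\end{abstract}

\section{Introduction}

Suppose that triangles are to be glued into a closed surface so that exactly seven meet at every vertex. Can this be done in polynomial time, with all outcomes equally likely or nearly so? More generally, one may fix the common degree of the vertices and the common degree of the faces of a map. In the hyperbolic case these maps are finite covers of a triangle orbifold, and they correspond to subgroups of a triangle group. They are used to build quantum codes~\cite{Br} and hyperbolic lattices with periodic boundary conditions~\cite{SUTB}, where examples are usually found by exhaustive search among highly symmetric maps. We give a polynomial-time sampler whose output is asymptotically uniform.

Random generation is well understood when only one kind of degree is prescribed. For graphs there are the pairing model and the switching algorithms of McKay and Wormald~\cite{MW} and Gao and Wormald~\cite{GW}. Triangulations with unrestricted vertex degrees are obtained by pairing sides at random~\cite{BM}, and there are efficient samplers for many families of planar maps~\cite{Sch} and for balanced triangulations~\cite{SS}. In the language of groups, Bassino, Nicaud and Weil generate random subgroups of free groups~\cite{BNW1} and of the modular group~\cite{BNW2}. These groups are free products, so the permutations representing their generators can be chosen independently.

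Prescribing both kinds of degree imposes a relation between the generators. The resulting objects can be counted asymptotically using characters, as Liebeck and Shalev~\cite{LiS} showed for Fuchsian groups. For surface groups, Magee and Puder~\cite{MP} and Magee, Naud and Puder~\cite{MNP} also estimated the probability that a random cover contains a given piece. These results do not supply a sampler. If we choose two of the permutations independently and reject unless their product has the right cycle type, then $n^{\Omega(n)}$ trials are needed. Listing all isomorphism classes takes time $n^{\Omega(n)}$ as well. We know of no faster method with a guarantee on the distribution. One obstacle is that the objects are locally rigid: every disc is a piece of the same tiling, so a switching has to follow non-contractible curves.

\begin{definition}
Let $p,q,r\ge2$ be integers with $\mu:=1-1/p-1/q-1/r>0$. Let $\Omega_n$ be the set of triples $(x,y,z)$ of permutations of $[n]$ such that $xyz=1$ and all cycles of $x$, $y$, $z$ have lengths $p$, $q$, $r$ respectively. Call $n$ \emph{admissible} if it is divisible by $p$, $q$ and $r$, and $\mu n$ is even.
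\end{definition}

Comparing signs shows that $\Omega_n$ is empty unless $n$ is admissible. Edmonds, Ewing and Kulkarni~\cite{EEK} proved that it is non-empty for every admissible $n$. Our algorithm, GROW, is defined in Section~\ref{s:general}.

\begin{thm}\label{t:main}
There is a constant $C=C(p,q,r)$ such that, for admissible $n$, GROW runs in time $O(n^C)$ and outputs an element of $\Omega_n$ whose distribution is within $(\log n)^{-1+o(1)}$ of uniform in total variation distance. For any $\varepsilon>0$, the distance can be made at most $\varepsilon$ in time $O(n^C)+\exp(\varepsilon^{-1-o(1)})$.
\end{thm}

Let $\Gamma=\langle x,y,z\mid x^p=y^q=z^r=xyz=1\rangle$. Almost all triples in $\Omega_n$ are transitive (this follows from Lemma~\ref{l:mix}), and each torsion-free subgroup of index $n$ in $\Gamma$ is the stabiliser of the point $1$ for exactly $(n-1)!$ transitive triples. For $p=2$ these subgroups correspond to rooted maps.

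\begin{cor}
The following can be generated in time polynomial in the admissible integer $n$, with failure probability $o(1)$ and with distribution within $o(1)$ of uniform:
\begin{enumerate}
\item[(a)] torsion-free subgroups of index $n$ in $\Gamma$;
\item[(b)] rooted orientable maps with $n/2$ edges in which all vertices have degree $q$ and all faces have degree $r$, for fixed $q,r$ with $1/q+1/r<1/2$. Loops and multiple edges are allowed.
\end{enumerate}
\end{cor}

We have not tried to make $C$ small, and we do not claim that GROW is practical. It remains open to find an exact sampler, or one whose time is polynomial in $1/\varepsilon$. Our analysis does not show that the underlying Markov chain mixes rapidly from an arbitrary state.

Section~\ref{s:general} describes the algorithm and states the estimate on which it rests. Section~\ref{s:patterns} sets up the local analysis of a random element of $\Omega_n$, Section~\ref{s:switch} contains the switching argument, and Section~\ref{s:proof} proves Theorem~\ref{t:main}. Four lemmas of Section~\ref{s:patterns} are proved in the Appendix.

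\section{General description}\label{s:general}

Permutations act on the right, logarithms are natural, and constants may depend on $p,q,r$. By rotating $(x,y,z)$ we may assume that $p\le q$. The symbols $\pr$ and $\ex$ refer to a uniform element $X$ of $\Omega_n$.

A \emph{dessin} is a finite or infinite set of \emph{points} with an action of $\Gamma$ in which all cycles of $x,y,z$ have lengths $p,q,r$. Equivalently, all stabilisers are torsion-free. The group $\Gamma$ acts cocompactly on the hyperbolic plane $\HH$, so an orbit $\Gamma_0\backslash\Gamma$ determines a surface $\Gamma_0\backslash\HH$. We use the same name for a dessin and the union of these surfaces. The surface carries a bipartite map. Its black and white \emph{vertices} are the cycles of $x$ and of $y$, each point is an edge joining the two vertices that contain it, and its \emph{faces}, which are $2r$-gons, are the cycles of $z$.

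The Schreier graph, with edges $a\to ax$ and $a\to ay$, is drawn on the surface as the medial graph of this map. Distances between points are measured in the Schreier graph; they agree with hyperbolic distances up to constants. A \emph{word} is a word in $x^{\pm1},y^{\pm1}$, and a random word has independent uniform letters. We use one fact of hyperbolic geometry.
\begin{enumerate}
\item[(H)] If $1\ne\gamma\in\Gamma$, then a path of length $\ell\ge2$ in $\HH$ from a point to its image under $\gamma$ passes within $O(\log\ell)$ of the fixed point or axis of $\gamma$. If $\gamma$ has an axis, then every point of the axis is within $O(\log\ell)$ of a translate of the path by a power of $\gamma$.
\end{enumerate}
This holds because rotation angles and translation lengths in $\Gamma$ are bounded below, a circle of radius $R$ has length $2\pi\sinh R$, and projection to a geodesic from distance $R$ contracts lengths by a factor $\cosh R$.

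Like the chain of Jacobson and Matthews~\cite{JM} for Latin squares, our chain passes through improper states. Let $\Lambda_n$ be the set of $(x,y,z,t)$ such that $x,y,z$ have the prescribed cycle types and both $t$ and $xtyz$ are transpositions. A state is \emph{proper} if $xyz=1$. Every element of $\Omega_n$, with any transposition $t$, gives a proper state. Define two permutations of $\Lambda_n$ by
\begin{align*}
R_x&:\ (x,y,z,t)\mapsto(t'xt',\,y,\,z,\,t'), &&t'=xtx^{-1},\\
R_y&:\ (x,y,z,t)\mapsto(x,\,t'yt',\,z,\,t'), &&t'=y^{-1}ty.
\end{align*}
The first preserves $xt$ and the second preserves $ty$. These are Hurwitz moves, which carry a simple branch point around a vertex. A \emph{move} is one of $R_x^{\pm1},R_y^{\pm1}$.

A \emph{step} from $X\in\Omega_n$ does nothing with probability $1/2$. Otherwise it chooses $t$ uniformly, makes uniformly random moves until the state is proper again, and discards $t$. Its transition matrix is $P=(I+Q)/2$, where $Q$ is symmetric and stochastic.

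The admissible integers are the multiples of the least one, $n_0$. Fix $Y_0\in\Omega_{n_0}$, which is necessarily connected. Let $m$ be the largest admissible integer with $(m!)^2\le n$, or $n_0$ if there is none. With constants $C_1,C_2$ to be chosen, GROW is as follows.
\begin{enumerate}
\item[(i)] List $\Omega_m$ and choose $X$ uniformly from it.
\item[(ii)] For $k=m+n_0,m+2n_0,\dots,n$, perform the following \emph{round}. Replace $X$ by $X\sqcup Y_0$, label its points by $[k]$ uniformly at random, and make $k^{C_1}$ steps. If this requires more than $k^{C_2}$ moves, undo the steps and end the round.
\item[(iii)] Output $X$.
\end{enumerate}

\begin{prop}\label{p:round}
If $C_1$ is large enough, then the following holds. Take a uniform element of $\Omega_{n-n_0}$, add $Y_0$, relabel at random, and make $n^{C_1}$ steps. The distribution of the result is within $n^{-2+o(1)}$ of uniform on $\Omega_n$.
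\end{prop}

The exponent matters, because the errors of all rounds are added. A direct switching argument gives $n^{-1+o(1)}$, which is not summable. The loss comes from curves that meet themselves and so cannot be used for a switching. We will show that the error is a combination of distributions of the same kind as the initial one, each being uniform conditional on containing some small piece. Applying the switching argument to these pieces gains a second factor $n^{-1+o(1)}$. The idea of using further switchings to compensate for exceptional small structures is due to Gao and Wormald~\cite{GW}; here they appear only in the analysis.

\section{Patterns and explorations}\label{s:patterns}

This section adapts to triangle groups the approach of~\cite{MP,MNP}. Our convex patterns and repairs play the roles of the $\varepsilon$-adapted tiled surfaces and the octagons-versus-boundary algorithm of~\cite{MNP}. The use of Young's orthogonal basis in Lemma~\ref{l:prob}, and of an auxiliary smaller degree in Lemma~\ref{l:explore}, also follows those papers.

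\subsection{Convex patterns}

Let $U$ be a finite set of vertices of a dessin. Let $A_x$ and $A_y$ be the unions of its black and of its white vertices, and let $A$ be the union of the faces meeting $A_x\cup A_y$. The \emph{pattern} $H$ spanned by $U$ consists of the set $A$ with these vertices and faces, which we call \emph{known}. A dessin \emph{contains} $H$ if every known cycle is a cycle of the corresponding permutation. Put
\[
|H|=|A|,\qquad f=|A_x\cap A_y|,\qquad D=A\setminus(A_x\cap A_y),\qquad b=|D|.
\]
A known face with an unknown vertex is incident with an edge having exactly one end in $U$. Hence
\begin{equation}\label{e:b}
b\le(2r+1)\,|A_x\triangle A_y|.
\end{equation}

The surface of a dessin is tiled by triangles with angles $\pi/p,\pi/q,\pi/r$. The dual tiling has one \emph{cell} for each cycle of $x$, $y$ or $z$. Two cells of different kinds share a side for each common point, and three cells meet at each corner. So the known cells form a compact surface with boundary, which is determined by $H$ and which we also call $H$. Inclusion--exclusion over the cells gives its Euler characteristic:
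\begin{equation}\label{e:chi}
\chi(H)=|A|/r-(1-1/p)|A_x|-(1-1/q)|A_y|+f.
\end{equation}
A component without boundary is called \emph{closed}. If it has $a$ points, then its Euler characteristic is $-\mu a\le-2$.

Let $x_H$ agree with $x$ on $A_x$ and fix all other points, and define $y_H,z_H$ similarly using $A_y,A$. The permutation $\beta=y_Hz_Hx_H$ fixes $A_x\cap A_y$ pointwise and permutes $D$. For $d\in D$, the corner at which the three cells of $d$ meet lies on the boundary of $H$, and the next such corner along the boundary is that of $d\beta$. Give $d$ two \emph{slots} $(d,x)$ and $(d,y)$, lying at its black and white ends, and arrange the slots cyclically as
\[
\dots,\ (d,x),\ (d,y),\ (d\beta,x),\ (d\beta,y),\ \dots
\]
These cyclic sequences are the \emph{circuits} of $H$, and they correspond to its boundary circles. An \emph{arc} is a non-empty sequence of distinct consecutive slots, and a \emph{run} is an arc or a circuit. A slot is \emph{known} if its vertex is in $U$.

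If $(d,y)$ is known then $d\beta=dx^{-1}$, and if $(d,x)$ is known then $d\beta^{-1}=dy$. Thus a known slot belongs to an edge with one end in $U$, and both neighbouring slots lie at the other end of that edge. Two consecutive unknown slots lie at the two ends of an edge, namely $d$ for $(d,x),(d,y)$ and $dy^{-1}$ for $(d,y),(d\beta,x)$. Cut a run between every two consecutive unknown slots, and call the pieces \emph{visits}. In any dessin containing $H$, each visit takes place at one vertex outside $U$, and these vertices form a walk. At an interior visit with $s$ unknown slots, the walk turns through $s$ places around the vertex.

Put $\ell_x=\lceil p/2\rceil$ and $\ell_y=q\lfloor p/2\rfloor/p$. Then $\ell_x/p+\ell_y/q=1$, $1\le\ell_x\le p-1$ and $1\le\ell_y\le q-1$. If the $i$-th visit of a run $R$ has $k_i$ known slots, and $\ell_i$ is $\ell_x$ or $\ell_y$ according to the colour of its vertex, let
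\[
\psi(R)=\sum_i(\ell_i-1-k_i)+\mathbf 1_{\{R\text{ is an arc}\}}.
\]

\begin{definition}
Let $\eta=\mu/(36q(2r+1))$. A run $R$ with $v$ visits is \emph{deficient} if $\psi(R)<\eta v$. A pattern is \emph{convex} if it has no deficient run.
\end{definition}

Give weights to the slots as follows, and let $\wt(R)$ be the total weight of a run $R$.
\[
\begin{array}{c|cc}
&\text{known}&\text{unknown}\\ \hline
(d,x)&-\ell_y/q&(1-1/p)-\ell_y/q=(\ell_x-1)/p\\
(d,y)&-\ell_x/p&(1-1/q)-\ell_x/p=(\ell_y-1)/q
\end{array}
\]
By~\eqref{e:chi}, the total weight of all slots is
\begin{equation}\label{e:GB}
(1-1/p)|A\setminus A_x|+(1-1/q)|A\setminus A_y|-b=\chi(H)+\mu|H|.
\end{equation}
The left side is at most $b$. Also $\chi(H)\ge-2g-b$, where $g$ is the genus of $H$, summed over its components. Therefore
\begin{equation}\label{e:iso}
\chi(H)\le b-\mu|H|,\qquad \mu|H|\le2g+2b.
\end{equation}

A pattern in a dessin may be enlarged in two ways. A \emph{query} adds one vertex to $U$. A \emph{repair} adds all vertices visited by a deficient run, which must be an arc if some arc is deficient. The \emph{cost} of a pattern is the least number of queries in a sequence of queries and repairs that builds it from the empty pattern. The cost is at most $|U|\le|H|$. The next two lemmas are proved in the Appendix.

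\begin{lemma}\label{l:weight}
There is $\delta>0$ such that, in a convex pattern, every arc $R$ satisfies $\wt(R)+1\ge\delta|R|$ and every circuit $R$ satisfies $\wt(R)\ge\delta|R|$.
\end{lemma}

\begin{lemma}\label{l:repair}
If $H$ has cost at most $\eta|H|$, then $b\le\mu|H|/6$.
\end{lemma}

\begin{lemma}\label{l:top}
Let $H$ be convex. In every dessin containing $H$, each component of $H$ is $\pi_1$-injective. If $H'\supseteq H$ is a pattern all of whose components meet $H$, then $\chi(H')\le\chi(H)$, with equality only if the inclusion is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $F$ be a compact component of the closure of the complement of $H$, with non-empty boundary. Then $H\cup F$ is a pattern whose circuits are those of $H$ that do not border $F$. Circuits of $H$ have positive weight, so~\eqref{e:GB} gives $\chi(H\cup F)<\chi(H)$, that is, $\chi(F)<0$. Apply this to one component of $H$, which is itself convex. It has no complementary disc and hence is $\pi_1$-injective.

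Now shrink $H$ into the interior of $H'$ and consider a component of the remainder of $H'$. If all its boundary circles lie on $H$, it has negative Euler characteristic. Otherwise it has a boundary circle on $H$ and another on the boundary of $H'$. Its Euler characteristic is then at most $0$, with equality only if it is a collar.
\end{proof}

A convex pattern $H$ is a \emph{core} of a dessin $Y\supseteq H$ if the inclusion is a homotopy equivalence. The complement of a core consists of half-open annuli. By Lemma~\ref{l:top}, every convex $H$ is a core of a dessin $Y(H)$, made of the covers corresponding to the fundamental groups of its components. The stabiliser of $a\in A$ in $Y(H)$ is the image of $\pi_1(H,a)$ in $\Gamma$, which depends only on $H$. So for each dessin $X\supseteq H$ there is a unique $\Gamma$-equivariant map
\[
\pi:Y(H)\to X
\]
that is the identity on $H$.

\begin{lemma}\label{l:core}
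Let $Y$ be a dessin of genus $g$. Suppose that a pattern $H_0$ has exactly one component in each component of $Y$, and that this carries its fundamental group. Then $H_0$ is contained in a core of $Y$ of size $O(|H_0|+g)$.
\end{lemma}

\begin{proof}
Perform repairs for as long as possible. By Lemma~\ref{l:repair} and~\eqref{e:iso}, the size never exceeds $\max\{|H_0|/\eta,3g/\mu\}$. We therefore reach a convex pattern, with no new components. It is a core by Lemma~\ref{l:top}.
\end{proof}

\subsection{Explorations}

When $A\subseteq[n]$, we write $H$ also for the event that $X$ contains $H$. The following is proved in the Appendix.

\begin{lemma}\label{l:prob}
There is $0<c<1/4$ such that, uniformly over patterns with $|H|\le n^c$, we have $\pr(H)=O(n^{\chi(H)-|H|+2b})$. If $H$ is convex then $\pr(H)=(1+o(1))\,n^{\chi(H)-|H|}$.
\end{lemma}

Call a quantity \emph{small} if it is at most $(\log n)^{O(1)}$. A pattern is small if its size is small. A set of points of $Y(H)$ is small if it has small size and lies within a small distance of $H$.

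Let $H$ be a small convex pattern with $\chi(H)\ge-O(1)$, and condition on $H$. An \emph{exploration} from $H$ is a deterministic procedure that enlarges $H$ inside $X$. It may be given up to two points of $[n]$ as \emph{roots}, in which case it starts by querying their black vertices. It then queries vertices of points already found, and finally performs repairs until the pattern is convex. New points are named in order of discovery, and all decisions depend only on the pattern found so far with these names. The exploration has a small \emph{budget} $s\ge\log n$, which bounds the cost of $H$ plus the number of queries. It is \emph{aborted} if the size exceeds $s/\eta$.

The \emph{outcome} is the final pattern, with its names and the positions of the roots. The \emph{mass} of an outcome is the expected number of choices of roots that lead to it, given $H$. Without roots, this is its conditional probability. Given an outcome $H'$ and the labels of its points, $X$ is uniform subject to containing $H'$.

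\begin{lemma}\label{l:explore}
\begin{enumerate}
\item[(a)] The aborted outcomes have total mass $n^{-\omega(1)}$.
\item[(b)] Every other outcome $H'$ has mass $(1+o(1))\,n^{\chi(H')-\chi(H)}$.
\item[(c)] For each fixed $j\ge0$, the outcomes with $\chi(H')\le\chi(H)-j$ have total mass at most $n^{-j+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A repair multiplies the size by $O(1)$, so all outcomes are small. The new points can be labelled in $(1+o(1))n^{|H'|-|H|}$ ways, and (b) follows from Lemma~\ref{l:prob}. An aborted outcome of size $a$ has $\chi+2b\le-\mu a/2$ by Lemma~\ref{l:repair} and~\eqref{e:iso}, so its mass is at most $n^{-\mu a/2+O(1)}$. There are $a^{O(a)}=n^{o(a)}$ outcomes of size $a$, and $a\ge\log n$. This gives (a).

For (c), run the same procedure in a uniform element of $\Omega_{n_1}$, where $n_1$ is the least admissible integer with $n_1^c\ge s/\eta$. There the masses sum to at most $n_1^2$, and (b) applies with $n_1$ in place of $n$. So at most $2n_1^{2+i}$ unaborted outcomes have $\chi(H')=\chi(H)-i$. As $n_1$ is small, summing (b) over $i\ge j$ proves (c).
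\end{proof}

\begin{lemma}\label{l:inj}
For $H$ as above and a small set $W\subseteq Y(H)$, the map $\pi$ is injective on $W$ with probability at least $1-n^{-1+o(1)}$, given $H$.
\end{lemma}

\begin{proof}
For each point of $W$, choose a word of small length leading to it from $H$. Follow these words in $X$ by queries, and then repair. By Lemmas~\ref{l:top} and~\ref{l:explore}, with the stated probability the outcome $H'$ is convex and $H\subseteq H'$ is a homotopy equivalence. Then $Y(H')=Y(H)$, the set $W$ lies in $H'$, and $\pi$ is the identity on $H'$.
\end{proof}

Let $\cP_k$ be the class of convex patterns with at most $(\log n)^k$ points, at most $k$ components, and $\chi\ge-k$. In this class the genus, the number of boundary circles and the sizes of closed components are bounded. Call a pattern \emph{roomy} if each of its non-closed components has at least $\log n$ points.

Put $L=2\lceil\log^2n\rceil$ and $L'=L\lceil20\log n\rceil$. Given $X\supseteq H$, let $N$ be the number of unordered pairs of points outside the closed components of $H$. We say that $X$ is \emph{mixing} if, for any two such pairs $u,u'$, a random word of length $L'$ takes $u$ to $u'$ with probability between $(1-n^{-10})/N$ and $(1+n^{-10})/N$. The last lemma of this section is also proved in the Appendix.

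\begin{lemma}\label{l:mix}
For fixed $k$ and roomy $H\in\cP_k$, we have $\pr(X\text{ is not mixing}\mid H)\le n^{-2+o(1)}$.
\end{lemma}

\section{Switchings: removing a pattern}\label{s:switch}

Fix a function $\varphi:\Omega_n\to[0,1]$ that is invariant under relabelling, and an integer $T\ge1$. Put $h=P^T\varphi-\ex\varphi$. Then $h$ is invariant under relabelling, $|h|\le1$ and $\ex h=0$. Define
\[
e(H)=|\ex(h\mid H)|,\qquad \Delta_k=\max_{H\in\cP_k}e(H).
\]
This section proves the following, with all estimates uniform in $\varphi$ and $T$.

\begin{lemma}\label{l:rec}
For every $k$ there is $k'$ such that
$\Delta_k\le n^{-1+o(1)}\Delta_{k'}+n^{-2+o(1)}+n^{k'}T^{-1/2}$.
\end{lemma}

Fix $k$, and let constants, including those in the word ``small'', depend on it. Call a quantity \emph{negligible} if its absolute value has a bound of the form in Lemma~\ref{l:rec}. Write $H\sim H'$ if each of $e(H),e(H')$ is at most a constant times the other, plus a negligible quantity. We will join every $H\in\cP_k$ to the empty pattern by a bounded number of such relations.

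\subsection{The switching along a closed walk}

A pair $u_0$ of points of $X$ and a word $v=s_1\cdots s_\ell$ determine a \emph{walk} of unordered pairs $u_i=u_{i-1}s_i$. The walk is \emph{closed} if $u_\ell=u_0$, and \emph{clean} if any two of its pairs are equal or disjoint. Let $t_i$ be the transposition of $u_i$. For a clean closed walk, define the \emph{switching}
\begin{equation}\label{e:S}
S_{u_0,v}(x,y,z)=(x\tau,\ \tau y,\ z),\qquad \tau=\prod_{i:\,s_i=x^{\pm1}}t_{i-1}t_i.
\end{equation}

\begin{lemma}\label{l:switch}
Fix $u_0$ and $v$. Then $S=S_{u_0,v}$ is an involution on the set of $X\in\Omega_n$ in which the walk is closed and clean, and it does not change the walk. Summing over this set,
\[
\sum_X\big(h(SX)-h(X)\big)^2\le2\ell^2n^2|\Omega_n|/T.
\]
\end{lemma}

\begin{proof}
Start at $(X,t_0)$ and read $v$, applying $R_x^{-1},R_x,R_y,R_y^{-1}$ for the letters $x,x^{-1},y,y^{-1}$ respectively. The $t_i$ commute and preserve every $u_j$. By induction, the state after $i$ moves is $(x\tau_i,\tau_i'y,z,t_i)$, where $\tau_i$ and $\tau_i'$ are the products of $t_{j-1}t_j$ over the $x$-letters and the $y$-letters read so far. Indeed, the new pair is obtained by applying to $u_{i-1}$ a product of $s_i$ and some of the $t_j$, so it is $u_i$; the new permutation is then determined because the move preserves $xt$ or $ty$. At the end $\tau_\ell\tau'_\ell=t_0t_\ell=1$, so the state is $(SX,t_0)$ and is proper. Since $\tau$ preserves every $u_j$, the walk is the same in $SX$, and $S^2X=X$.

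Regard $h$ as a function on the proper states. Extend it to a function $\hat h$ on $\Lambda_n$ that is harmonic at all other states for the matrix $G$ of a random move. Then, for the counting inner products,
\[
\langle\hat h,(I-G)\hat h\rangle=\tbinom n2\langle h,(I-Q)h\rangle=2\tbinom n2\langle\varphi,(I-P)P^{2T}\varphi\rangle\le\tbinom n2|\Omega_n|/T.
\]
So $\sum_{\sigma\in\Lambda_n}(\hat h(R\sigma)-\hat h(\sigma))^2\le2n^2|\Omega_n|/T$ for each move $R$. Moves are bijections, and the bound follows from the Cauchy--Schwarz inequality along the $\ell$ moves.
\end{proof}

The switching has a topological meaning when the two points trace disjoint simple paths. Push each path slightly into the discs bounded by the $x$-cycles and $y$-cycles of the Schreier graph. The resulting curve meets the Schreier graph only where the letter changes between $x^{\pm1}$ and $y^{\pm1}$. There it crosses the incoming $x$-edge and the outgoing $y$-edge of the current point. Now $\tau$ is the product of the $t_i$ at exactly these places. So~\eqref{e:S} cuts the surface along the two curves and reglues them crosswise. The same formula and description apply to two bi-infinite paths in an infinite dessin.

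\subsection{Windows and discs}

In this subsection $H$ lies in $\cP_{O(1)}$. An event is \emph{local} if it depends only on which points of a fixed small subset of $Y(H)$ are identified by $\pi$. A local event $B$ is decided by an exploration without roots. The unaborted outcomes with $\chi\ge\chi(H)-4$ lie in some $\cP_{k'}$, and the other outcomes have mass at most $n^{-5+o(1)}$. Hence
\begin{equation}\label{e:local}
|\ex(h\mathbf 1_B\mid H)|\le\pr(B\mid H)\Delta_{k'}+n^{-5+o(1)}.
\end{equation}
If $H$ is roomy, then those outcomes are roomy. They have no new closed components, since these would have bounded size. So Lemma~\ref{l:mix} gives
\begin{equation}\label{e:localmix}
\pr(B\text{ holds and }X\text{ is not mixing}\mid H)\le n^{-2+o(1)}\pr(B\mid H)+n^{-5+o(1)}.
\end{equation}

A \emph{window} for $H$ is a small set $W\subseteq Y(H)$ containing the points of $H$, such that every point of $W$ can be reached from $H$ by applying $x^{\pm1},y^{\pm1},z^{\pm1}$ without leaving $W$. Identify $W$ with a subset of $[n]$. Let $\cE$ be the event that $as$ has the same value in $X$ as in $Y(H)$, whenever $s\in\{x,y,z\}$ and both $a$ and its image in $Y(H)$ lie in $W$.

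Up to relabelling, conditioning on $\cE$ is the same as conditioning on $H$ and on the injectivity of $\pi$ on $W$. By Lemma~\ref{l:inj} and~\eqref{e:local},
\begin{equation}\label{e:window}
\ex(h\mid\cE)-\ex(h\mid H)\quad\text{is negligible.}
\end{equation}
Moreover, Lemma~\ref{l:inj}, \eqref{e:local} and~\eqref{e:localmix} remain valid given $\cE$. If $H\subseteq H'$ are small cores of the same dessin, then the points of $H'$ form a window for both, so $H\sim H'$. With Lemma~\ref{l:core}, this lets us enlarge a core to make it roomy, or to include a given small set.

\begin{lemma}\label{l:disc}
If $H_0$ is a small convex pattern that is a disc, then $H\sqcup H_0\sim H$.
\end{lemma}

\begin{proof}
Explore from $H$ with one root. Repeat a sequence of queries that builds $H_0$ from one of its points, stopping if the result ever departs from $H\sqcup H_0$, and then repair. The total mass is $n$, and the outcome $H\sqcup H_0$ has mass $(1+o(1))n$. By Lemma~\ref{l:explore}(b), every other unaborted outcome therefore has $\chi\le\chi(H)$, and so the other outcomes have total mass at most $n^{o(1)}$. Now $n\ex(h\mid H)$ is the sum over outcomes $H'$ of $\ex(h\mid H')$ times the mass of $H'$. Bound the other terms as in~\eqref{e:local} and divide by $n$.
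\end{proof}

\subsection{Cutting a component}

Let $H\in\cP_{O(1)}$ and $Y=Y(H)$, and let $Y_1$ be a component of $Y$. We use two types of cut. Each involves a simple path $\alpha=(a_i)$ in the Schreier graph of $Y_1$, an auxiliary dessin $Y_2$, and a path $\alpha'=(a_i')$ in $Y_2$ with the same letters.
\begin{description}
\item[Type I.] Suppose $Y_1$ has at least two ends. Let $\alpha$ be a bi-infinite geodesic of the Schreier graph joining two different ends. Let $Y_2=\Gamma$, which is a plane, and let $\alpha'$ be a lift of $\alpha$. This is also a geodesic.
\item[Type II.] Suppose $Y_1$ has positive genus. The simple cycles within bounded distance of $H$ generate its homology, so one of them, $\alpha$, is non-separating. It has small length. If $v$ is its word, let $Y_2=\langle v\rangle\backslash\Gamma$, which is an annulus, and let $\alpha'$ be the closed lift of $\alpha$.
\end{description}
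In both cases $\alpha$ is non-separating and meets the surface $H$, and we take $a_0$ within bounded distance of $H$. Let $Z=Y\sqcup Y_2$ and $u_i=\{a_i,a_i'\}$. Let $Z^*$ be the result of applying~\eqref{e:S} to $Z$ along these pairs. It has the same points as $Z$. Its surface is $Y$ cut along $\alpha$, with two half-planes or two half-open annuli attached, so it is homeomorphic to $Y\setminus\alpha$.

\begin{lemma}\label{l:cut}
For either type of cut, $Z^*$ has a small core $K^*$ with $H\sim K^*$. In the components of $Y$ other than $Y_1$, the core $K^*$ contains the corresponding components of $H$.
\end{lemma}

\begin{proof}
\emph{A common window.} By Lemma~\ref{l:core}, $Z$ has a small roomy core $K$ containing $H$ and $u_0$. Let $F$ be the union of $H\cap Y_1$ with a thin neighbourhood of the part of $\alpha$ between its first and last meetings with $H$ (all of $\alpha$, for Type II). The rest of $Y_1\setminus\alpha$ consists of discs, half-open annuli and half-strips, each attached to $F\setminus\alpha$ along one circle or interval. So $F\setminus\alpha$ is connected and carries the fundamental group of $Y_1\setminus\alpha$. It meets a small number of cells of $Z^*$. By Lemma~\ref{l:core}, $Z^*$ has a small roomy core $K^*$ containing $u_0$, which we take to agree with $K$ in the unaffected components.

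For Type II let $I$ be the set of all indices. For Type I let $I$ be the shortest interval containing every $i$ for which $u_i$ meets $K\cup K^*$. This is small: identifying each $a_i$ with $a_i'$ gives the same graph from $Z$ and from $Z^*$, and the line is still a geodesic in that graph. Let $W$ consist of the points of $K$, of $K^*$ and of the $u_i$ with $i\in I$. In either dessin, each point of $W$ in an affected component is joined within $W$ to some $u_i$, and then along the pairs to $u_0$. So $W$ is a window both for $K$ and for $K^*$. Let $\cE$ and $\cE^*$ be the corresponding events.

Consider a walk in $X$ from $u_0$ whose word, read cyclically, agrees with $\alpha$ at all steps incident with the positions in $I$. Call it \emph{good} if it is closed and clean, its pair at position $i$ is $u_i$ for $i\in I$, and all its other pairs avoid $W$. For a good walk, the permutation $\tau$ in~\eqref{e:S} preserves $W$ and agrees on $W$ with the one that defines $Z^*$. So, for a fixed word, $S$ is a bijection from the members of $\cE$ with a good walk to the members of $\cE^*$ with a good walk. If the word has small length, then
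\begin{equation}\label{e:cost}
\frac1{|\cE|}\sum_{X\in\cE\text{ good}}|h(SX)-h(X)|\le n^{O(1)}T^{-1/2}.
\end{equation}
To see this, sum the squares of the terms over all $n!/(n-|W|)!$ identifications of $W$ with a subset of $[n]$, each of which gives the same sum. A given $X$ lies in $\cE$ for only $n^{O(1)}$ identifications, since one point determines each component of $W$. By Lemma~\ref{l:switch} the total is at most $n^{O(1)}|\Omega_n|/T$. By Lemmas~\ref{l:prob} and~\ref{l:inj}, $|\cE|\,n!/(n-|W|)!=(1+o(1))n^{\chi(K)}|\Omega_n|$. Now~\eqref{e:cost} follows from the Cauchy--Schwarz inequality.

\smallskip
\emph{Type I.} An essential closed walk in $Y$ either meets $H$ or is homotopic to a power of a boundary circle of $H$. In the second case, by (H), the walk and the circle both pass near the same closed geodesic, which has small length. So essential closed walks of length at most $6L'$ stay within a small distance of $H$. We can therefore choose a small $M$ such that the balls of radius $3L'$ about $a_{\pm M}$ and $a'_{\pm M}$ in $Z$ are injective images of the ball in $\Gamma$, and are disjoint from each other and from $W$. Since $\alpha$ and $\alpha'$ are geodesics, any two of the pairs
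\begin{equation}\label{e:pairs}
u_i\ \ (i\in\mathbb Z),\qquad u_{M}\gamma,\ \ u_{-M}\gamma\ \ (\gamma\text{ a word of length at most }3L')
\end{equation}
are then equal or disjoint. In particular the permutation $\tau$ defining $Z^*$ preserves them, so they are the same pairs whether computed in $Z$ or in $Z^*$. Among them, only the $u_i$ with $i\in I$ meet $W$.

Let $v_+$ be the word of $\alpha$ from $0$ to $M$, and $v_-$ its word from $-M$ to $0$. Let $w=w_1w_2w_3$, where the $w_j$ are independent random words of length $L'$. Consider the walk in $X$ from $u_0$ with word $v_+wv_-$. For fixed $w$, the events that it is closed and that it is good are local. For the rest of this case, probabilities are conditional on $\cE$ and include the choice of $w$.

Given any mixing $X$, the walk is closed with probability $(1+O(n^{-10}))/N$. Together with~\eqref{e:localmix}, this gives $\pr(\text{closed})=O(1/N)$ and then
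\begin{equation}\label{e:nonmix}
N\,\pr(\text{closed, and $X$ is not mixing})\le n^{-2+o(1)}.
\end{equation}
Consequently $N\,\ex(h\mathbf 1_{\rm closed})$ differs from $\ex(h\mid\cE)$ by at most $n^{-2+o(1)}$, and $N\pr(\text{closed})=1+o(1)$.

Suppose that the walk is closed but not good. This is witnessed by at most two positions, so for some $j$ neither of them is strictly inside $w_j$. Fix $j$ and the other two blocks. Read the walk forwards from $u_0$ up to $w_j$, and backwards from $u_0$ down to $w_j$. The pairs found are the images under $\pi$ of a small, fixed collection of the pairs~\eqref{e:pairs}. So $\pi$ is not injective on the union of $W$ and this collection. That event does not depend on $w_j$, and has probability at most $n^{-1+o(1)}$ by Lemma~\ref{l:inj}. If $X$ is mixing, $w_j$ then closes the walk with probability at most $2/N$. With~\eqref{e:nonmix}, we obtain
\[
N\,\pr(\text{closed but not good})\le n^{-1+o(1)}.
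\]
Apply~\eqref{e:local} to this event for each $w$, and average. We conclude that
\[
N\,\ex(h\mathbf 1_{\rm good})-\ex(h\mid\cE)\ \text{ is negligible},\qquad N\pr(\text{good})=1+o(1).
\]
The same argument applies to $\cE^*$, with the same $N$. The bijection $S$ now shows that $|\cE|=(1+o(1))|\cE^*|$, and~\eqref{e:cost} and~\eqref{e:window} give $K\sim K^*$. Finally, $K$ is the disjoint union of an enlargement of $H$ and a disc, so $H\sim K$ by Lemma~\ref{l:disc}.

\smallskip
\emph{Type II.} The walk from $u_0$ with word $v$ is good throughout $\cE$ and $\cE^*$. So $S$ is a bijection between these events, and $K\sim K^*$ by~\eqref{e:cost} and~\eqref{e:window}. This time $K$ is the disjoint union of an enlargement of $H$ and an annulus. A cut of Type I turns the annulus into a disc, which Lemma~\ref{l:disc} removes. Hence $H\sim K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rec}]
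Let $H\in\cP_k$. Each cut of Type II lowers the genus by one, so a bounded number of them makes every component planar. No component is a sphere. Each cut of Type I then lowers the number of ends by one, so after a bounded number of them every component is a plane. The core is now a union of boundedly many discs, and Lemma~\ref{l:disc} removes them. Thus $H\sim\emptyset$, and $e(\emptyset)=|\ex h|=0$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\noindent\textbf{One round.} We first prove Proposition~\ref{p:round}. The dessin $Y_0$ is a pattern with no slots, so it is convex and lies in some $\cP_k$. Apply Lemma~\ref{l:rec} to $k$, and then to $k'$, obtaining $k''$. Take $T=n^{C_1}$ with $C_1\ge2\max\{k',k''\}+4$. Since $\Delta_{k''}\le1$, we get $\Delta_{k'}\le n^{-1+o(1)}$ and hence $\Delta_k\le n^{-2+o(1)}$.

Now $\ex(h\mid Y_0)$ is the expectation of $\varphi$ after the steps in Proposition~\ref{p:round}, minus $\ex\varphi$. Both distributions are invariant under relabelling, so their total variation distance is attained by an invariant $\varphi$. This proves the proposition.

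\medskip\noindent\textbf{Running time.} Step (i) takes time $(m!)^2m^{O(1)}$, and each round takes polynomial time by construction. We check that the limit on the number of moves is rarely reached in a round that starts from a uniform element of $\Omega_{n-n_0}$.

A dessin in $\Omega_n$ admits at most $n$ embeddings of $Y_0$, and by Lemma~\ref{l:prob} the expected number is $(1+o(1))n^{-\mu n_0}$. So, after relabelling, the distribution has density $O(n^{1+\mu n_0})$ with respect to the uniform one. Steps preserve this bound. By Kac's formula, the mean return time to the proper states from a uniform proper state is at most $|\Lambda_n|/(\binom n2|\Omega_n|)$, which is $O(n^2)$ by~\eqref{e:Lambda} in the Appendix. The expected number of moves in the round is therefore $O(n^{C_1+3+\mu n_0})$. With $C_2=C_1+5+\mu n_0$, the limit is reached with probability $O(n^{-2})$.

\medskip\noindent\textbf{Distance from uniform.} Step (i) is exact. The round for $k$ takes the uniform distribution to within $k^{-2+o(1)}$ of uniform, and no round increases total variation distance. So the final distance is at most $\sum_{k>m}k^{-2+o(1)}=m^{-1+o(1)}$. Since $m=(\log n)^{1-o(1)}$, this proves the first assertion. For the second, take instead a suitable admissible $m=\varepsilon^{-1-o(1)}$, or $m=n$ if that is smaller. \qed

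\section*{Appendix}

\noindent\textbf{Convexity and repairs}

\begin{proof}[Proof of Lemma~\ref{l:weight}]
Let the $i$-th visit of $R$ be at a vertex of degree $p_i\in\{p,q\}$, and put $f_i=\ell_i-1-k_i$. Let $\epsilon_i\in\{0,1,2\}$ be the number of its two ends at which there is a known slot. The visit has $k_i$ known slots of weight $-\ell_i/p_i$, and $k_i+1-\epsilon_i$ unknown slots of weight $(\ell_i-1)/p_i$. So its weight is
\[
\frac{f_i}{p_i}-\epsilon_i\,\frac{\ell_i-1}{p_i}.
\]
The visit is itself an arc, so convexity gives $f_i+1>0$. At a black vertex $f_i$ is an integer, and hence $f_i\ge0$. As $p\le q$, we have $f_i/p_i\ge f_i/q$ for every $i$. Also $(\ell_i-1)/p_i\le1/2-1/(2q)$. Finally, $\sum_i\epsilon_i$ is at most $2$ for an arc and is $0$ for a circuit. (A circuit has two consecutive unknown slots, since otherwise it would give a visit with $k_i=p_i$.) It follows that $\wt(R)+\mathbf 1_{\{R\text{ is an arc}\}}\ge\psi(R)/q$. A visit has at most $2q$ slots, so $\delta=\eta/(2q^2)$ will do.
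\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:repair}]
Write $\ell_u$ for $\ell_x$ or $\ell_y$ according to the colour of a vertex $u$, and let
\[
\Psi=\sum_{u\in U}\ell_u-f=\frac{\ell_x}p|A_x\setminus A_y|+\frac{\ell_y}q|A_y\setminus A_x|\ \ge\ \frac13|A_x\triangle A_y|.
\]
A query increases $\Psi$ by at most $q$. Suppose that a repair along a run $R$ with $v$ visits adds the set $U'$ of vertices. The known slots of $R$ give $\sum_ik_i$ distinct edges between $U$ and $U'$. The walk of $R$ connects $U'$, so $U'$ spans at least $|U'|-1$ edges.

If $R$ is a circuit, then no arc is deficient, and so $k_i<\ell_i$ for all $i$. The walk turns through $k_i+1$ places at the $i$-th visit, which is less than the degree. Thus it is a closed non-backtracking walk, and $U'$ spans at least $|U'|$ edges.

In both cases, since $\ell_u\ge1$, the increase in $\Psi$ is at most $\psi(R)<\eta v\le\eta q|U'|$. So a pattern of cost $s$ has $\Psi\le qs+\eta q|H|$. If $s\le\eta|H|$, then~\eqref{e:b} gives $b\le6(2r+1)q\eta|H|=\mu|H|/6$.
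\end{proof}

\noindent\textbf{The probability of a pattern}

\medskip
For a partition $\lambda$ of $n'$, let $\rho_\lambda$ be the irreducible representation of $S_{n'}$ on $V_\lambda$, and let $d_\lambda$ be its dimension. The \emph{level} of $\lambda$ is $n'-\lambda_1$. If the level is $j\le n'/2$, then counting standard tableaux gives $\binom{n'-j}j\le d_\lambda\le(n')^j$. We use two published results.
\begin{enumerate}
\item[(A)] (Larsen and Shalev~\cite{LaS}.) Fix $p$ and $\epsilon>0$. If $n'$ is large and $\sigma\in S_{n'}$ has no cycle shorter than $p$, then $|\tr\rho_\lambda(\sigma)|\le d_\lambda^{1/p+\epsilon}$ for all $\lambda$.
\item[(B)] (Liebeck and Shalev~\cite{LiS}.) For fixed $s>0$, we have $\sum_\lambda d_\lambda^{-s}=2+o(1)$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{l:prob}]
Let $\epsilon>0$ be a sufficiently small constant, and put $c=\epsilon/2$ and $J=\lceil n^\epsilon\rceil$. Choose $x,y,z$ independently and uniformly with the prescribed cycle types. They contain the known cycles with probability
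\[
(1+o(1))\,n^{-(1-1/p)|A_x|-(1-1/q)|A_y|-(1-1/r)|A|}=(1+o(1))\,n^{\chi(H)-|H|-f}.
\]
Given this, write $x=x_H\tilde x$, $y=\tilde yy_H$ and $z=z_H\tilde z$. Here $\tilde x,\tilde y,\tilde z$ are independent and uniform, with the prescribed cycle lengths, on the complements of $A_x,A_y,A$. Then $xyz=1$ if and only if $\tilde x\tilde y\beta\tilde z=1$. All four factors fix $A_x\cap A_y$ pointwise, so we delete these points and work with the remaining $n'=n-f$. By Fourier inversion, the conditional probability that $xyz=1$ is $\Sigma/n'!$, where
\[
\Sigma=\sum_{\lambda\vdash n'}d_\lambda\tr\big(M_xM_y\rho_\lambda(\beta)M_z\big)
\]
and $M_x,M_y,M_z$ are the means of $\rho_\lambda(\tilde x),\rho_\lambda(\tilde y),\rho_\lambda(\tilde z)$. We show that $\Sigma=O(n^{2b})$ always, and that $\Sigma=2+o(1)$ if $H$ is convex. The empty pattern is convex and $n!/n'!=(1+o(1))n^f$, so the lemma follows by Bayes' rule.

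\smallskip
\emph{High levels.} Suppose that $\lambda$ and its transpose both have level greater than $J$. One of them contains a diagram with first row $\lceil\sqrt{n'}\rceil$ and $J$ further boxes, so $d_\lambda\ge2^J$. The eigenvalues of $M_x$ are the ratios $\tr\rho_\kappa(\tilde x)/d_\kappa$, where $\kappa$ is obtained from $\lambda$ by removing at most $b$ boxes. Such a $\kappa$ has $d_\kappa\ge d_\lambda n^{-b}$. The same holds for $M_y$ and $M_z$. By (A), the term of $\lambda$ has absolute value at most
\[
d_\lambda^2\,(d_\lambda n^{-b})^{-2-\mu+3\epsilon}\le n^{3b}d_\lambda^{-\mu/2}.
\]
By (B), these terms sum to $O(n^{3b}2^{-\mu J/4})=o(1)$.

As $n$ is admissible, $\tilde x\tilde y\beta\tilde z$ is even, so $\lambda$ and its transpose give equal terms. Level $0$ gives $1$. It remains to bound the terms of levels $1\le j\le J$.

\smallskip
\emph{Low levels.} Under the symmetric groups on the complement of $D$ and on $D$, we have $V_\lambda=\bigoplus_\nu V_\nu\otimes V_{\lambda/\nu}$, where $\nu\vdash n'-b$. The operator $M_z$ is a scalar on each summand, and $M_x,M_y,\rho_\lambda(\beta)$ act on its second factor. Fix $\nu$ and let $j-t$ be its level, so that $t\le\min\{j,b\}$.

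A shape $\kappa$ with $\nu\subseteq\kappa\subseteq\lambda$ and level $i$ has $d_\kappa\ge n^{(1-2\epsilon)i}$. By (A), its character ratio at a permutation with all cycles of length $p$ is at most $n^{-(1-1/p)i+3\epsilon i}$ in absolute value, and similarly for $q$ and $r$. In particular the scalar $M_z$ is at most $n^{-(1-1/r)(j-t)+3\epsilon j}$ in absolute value.

Each ordering of $D$ gives Young's orthonormal basis of $V_{\lambda/\nu}$, indexed by the standard fillings of $\lambda/\nu$ with $D$. For a $t$-subset $S$ of $D$, let $\Pi_S$ be the projection onto the span of the fillings whose entries below the first row form $S$. Its rank is at most $t!$. We claim that, for any two orderings,
\begin{equation}\label{e:overlap}
\|\Pi_S\Pi'_{S'}\|\le2\,(2b^2/n')^{|S\setminus S'|}.
\end{equation}
Consider exchanging two neighbours in the ordering. If both lie in the first row, or both below it, the change of basis preserves $S$. Otherwise their axial distance $a$ has $|a|\ge n'-b-2j\ge n'/2$. By Young's orthogonal form, the new basis vector is then $\sqrt{1-a^{-2}}$ times an old one with the same $S$, plus $a^{-1}$ times an old one in which one element of $S$ has been replaced. So the change of basis is the sum of a contraction that preserves $S$ and an operator of norm at most $2/n'$ that replaces one element. At most $b^2$ exchanges are needed, and expanding their product proves~\eqref{e:overlap}.

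Let $\Pi^x_S$ come from an ordering with $A_x\cap D$ last. In this basis $M_x$ is diagonal. Its entry at a filling is the character ratio of the shape left after deleting $A_x\cap D$, and this shape has level $j-t+|S\setminus A_x|$. Define $\Pi^y_{S'}$ in the same way. We have $\Pi^y_{S'}\rho_\lambda(\beta)=\rho_\lambda(\beta)\Pi'_{S'\beta}$ for a third ordering. On $V_{\lambda/\nu}$,
\[
|\tr(M_xM_y\rho_\lambda(\beta))|\le t!\sum_{S,S'}\|M_x\Pi^x_S\|\,\|\Pi_S^x\Pi^y_{S'}\|\,\|M_y\Pi^y_{S'}\|\,\|\Pi'_{S'\beta}\Pi^x_S\|.
\]
Multiply by the scalar $M_z$ and by $d_\lambda d_\nu\le n^{2j-t}$. The contribution of $(\lambda,\nu,S,S')$ to $\Sigma$ is then at most $n^{O(\epsilon j)-\mu(j-t)-\omega}$ in absolute value, where
\[
\omega=(1-1/p)|S\setminus A_x|+(1-1/q)|S'\setminus A_y|-t+|S\setminus S'|+|S'\beta\setminus S|.
\]
For each $j$ there are at most $4^jb^{2j}+2^j=n^{O(\epsilon j)}$ choices of $(\lambda,\nu,S,S')$. Since $\omega\ge-t\ge-b$, we get $\Sigma=O(n^{2b})$.

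Now consider the $2t$ slots $(d,x)$ with $d\in S$ and $(d,y)$ with $d\in S'$. They split into circuits and maximal arcs. The first three terms of $\omega$ give their total weight, and the last two count the arcs. If $H$ is convex, Lemma~\ref{l:weight} gives $\omega\ge\delta t$. Level $j$ then contributes at most $n^{O(\epsilon j)-\min\{\mu,\delta\}j}$, and the sum over $j\ge1$ is $o(1)$.
\end{proof}

For the empty pattern, the proof shows that independent $x,y,z$ satisfy $xyz=1$ with probability $(2+o(1))/n!$. Let $t,t'$ be independent uniform transpositions. By Fourier inversion, (A) and (B), the probability that $xtyzt'=1$ is at most $\sum_\lambda d_\lambda^{-\mu/2}/n!=O(1/n!)$. Therefore
\begin{equation}\label{e:Lambda}
|\Lambda_n|=O(n^4|\Omega_n|).
\end{equation}

\noindent\textbf{The walk on pairs}

\medskip
The first part of the next lemma is a special case of known genericity results for random walks; see~\cite{MT}. We include a short proof.

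\begin{lemma}\label{l:word}
Let $Y$ be a dessin of bounded genus with a small core and no finite component. With probability $1-n^{-\omega(1)}$, a random word $w$ of length $L$ has infinite order, generates the stabiliser of its axis in $\Gamma$, and fixes no point of $Y$.
\end{lemma}

\begin{proof}
Take a finite non-empty set of points of $Y$, joined to its complement by $e\ge1$ edges of the Schreier graph. By~\eqref{e:b}, the pattern spanned by the vertices meeting this set has $b=O(e)$. By~\eqref{e:iso}, the set has size $O(e)$. Dodziuk's inequality~\cite{Do} says that such an isoperimetric bound forces the simple random walk to have norm at most a constant $\theta<1$. So a random word of length $\ell$ takes a given point to a given point with probability at most $\theta^\ell$. We choose $\theta$ so that this also holds in $\Gamma$.

Call an element of $\Gamma$ \emph{short} if it has a word of length $O(\log L)$. There are $L^{O(1)}$ short elements. Let $\gamma$ be short and let $v$ be a random word of length between $L/2$ and $L$. If $v\gamma$ has finite order, then by (H) some cyclic shift of its word represents a short element. Each shift contains at least $L/4$ consecutive random letters. Their product is determined by the shift, the short element and the other letters. Hence
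\begin{equation}\label{e:torsion}
v\gamma\text{ has finite order with probability at most }L^{O(1)}\theta^{L/4}.
\end{equation}
In particular we may assume that $w$ has infinite order.

Suppose that some $\sigma\notin\langle w\rangle$ preserves the axis of $w$. Extend the path of $w$ in $\HH$ periodically, and let $\gamma_io$ ($i\in\mathbb Z$) be its vertices, where $o$ is the base point and $\gamma_{i+L}=w\gamma_i$. By (H), there are $0\le i<L$ and $j$ such that $\gamma_io$ is within $O(\log L)$ of the axis and $\gamma_jo$ is within $O(\log L)$ of $\sigma\gamma_io$. Multiplying $\sigma$ by a power of $w$, we may assume $i\le j\le i+L$. The cyclic shift $w'=\gamma_i^{-1}w\gamma_i$ then splits as $w_1w_2$ with
\[
w_1\gamma^{-1}=\sigma',\qquad \gamma w_2=\sigma'^{-1}w',
\]
where $\gamma$ is short and $\sigma'=\gamma_i^{-1}\sigma\gamma_i$. These two elements are non-trivial and preserve the axis of $w'$. Either both are involutions, or both are translations along that axis. Fix $i,j,\gamma$. The first case is bounded by~\eqref{e:torsion}, applied to the longer of $w_1,w_2$. In the second case the shorter word determines the axis, which leaves $O(L)$ possible values for the longer one. This has probability $O(L\theta^{L/2})$.

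Finally, suppose that $w$ fixes a point of $Y$. The resulting closed walk meets the core or is homotopic to a non-zero power of one of its boundary circles. By (H), it comes within $O(\log L)$ of the core or of a closed geodesic homotopic to a boundary circle. These geodesics have small total length. So some cyclic shift of $w$ fixes one of a small number of specified points, and this has probability at most $(\log n)^{O(1)}\theta^L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:mix}]
We use the trace method, as in Broder and Shamir~\cite{BS}, with a truncated high moment. After deleting the closed components of $H$, which changes $n$ by $O(1)$, we may assume there are none. Let $B$ be the symmetric matrix of the walk on ordered pairs of distinct points given by one random letter, and let $\Phi=\tr B^L$. Since $L$ is even, $\Phi\ge1$. If $\Phi<3/2$, then every non-trivial eigenvalue of $B^L$ lies in $[0,1/2)$, and $X$ is mixing. So it suffices to bound $\pr(\Phi\ge3/2\mid H)$.

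Put $j^*=\lceil5\log n\rceil$ and $H_0=H$. At stage $j\le j^*$ we take a word $w_j$ of length $L$ and two distinct roots. We explore from $H_{j-1}$ by following $w_j$ from both roots and then repairing, and we keep only the outcomes $H_j$ in which $w_j$ fixes both roots. Repairs add nothing to the cost, so one small budget serves for all stages. A \emph{history} is a sequence of words and outcomes. Its mass is the product, over its stages, of $4^{-L}$ times the mass of the outcome. A history is \emph{regular} if, at every stage $j$, the word $w_j$ satisfies the conclusion of Lemma~\ref{l:word} for $Y(H_{j-1})$, the exploration is not aborted, and $\chi(H_j)\ge\chi(H)-1$.

Consider $H_j$ in a regular history. A component not meeting $H$ contains a point fixed by a non-trivial element, so it is not a disc and has $\chi\le0$. The components meeting $H$ have total Euler characteristic at most $\chi(H)$, by Lemma~\ref{l:top}. It follows that $H_j$ has bounded genus, and that each component not meeting $H$ has $\chi\ge-1$ and so is not closed. The components meeting $H$ are too large to be closed. So Lemma~\ref{l:word} applies to $Y(H_j)$.

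Suppose that $w=w_{j+1}$ satisfies its conclusion and that $H_{j+1}$ is not aborted. The same reasoning gives $\chi(H_{j+1})\le\chi(H_j)$. We claim that equality holds for at most one outcome. In that case the components meeting $H_j$ form a core of $Y(H_j)$, and all new components are annuli. As $w$ fixes no point of $Y(H_j)$, both roots lie in new annuli. Their stabilisers are cyclic and contain $w$, so both equal $\langle w\rangle$. The roots lie in different annuli, since an element taking one to the other would normalise $\langle w\rangle$ and hence belong to it. Thus $Y(H_{j+1})$ is $Y(H_j)$ together with two copies of $\langle w\rangle\backslash\Gamma$, rooted at their trivial cosets. The outcome is the result of running the exploration in this dessin, which proves the claim.

By Lemmas~\ref{l:explore} and~\ref{l:word}, extending a regular history by one stage therefore multiplies its mass, in total, by at most
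\begin{itemize}
\item $1+o(1)$ for extensions that leave $\chi$ unchanged;
\item $n^{-1+o(1)}$ for those that lower $\chi$ by one;
\item $n^{-2+o(1)}$ for those that lower it by more, are aborted, or use an exceptional word.
\end{itemize}
As $j^*=O(\log n)$, the regular histories of length $j^*$ have total mass at most $n^{o(1)}$. The histories that first become irregular at their last stage have total mass at most $n^{-2+o(1)}$.

Now, given $X$, choose $j^*$ triples $(w,a,a')$ independently and uniformly from the $4^L\Phi$ triples in which $w$ has length $L$ and fixes the distinct points $a,a'$. Use them as the words and roots, stopping if the history becomes irregular. Any given sequence of $j$ such triples has probability $4^{-Lj}\Phi^{-j}$. As $\Phi\ge1$, the history becomes irregular with probability at most $n^{-2+o(1)}$. The probability that it stays regular and $\Phi\ge3/2$ is at most $n^{o(1)}(2/3)^{j^*}\le n^{-2+o(1)}$. Adding these two bounds proves the lemma.
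\end{proof}

\end{document}
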